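\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}

\title[The boson-fermion correspondence via Schur functors]
{The $sl(\infty)$-categorification of the boson-fermion correspondence
via Schur functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

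\begin{document}

\begin{abstract}
Frenkel, Penkov and Serganova derived the Clifford relations of the
boson-fermion correspondence from relations between complexes of endofunctors
on the category of polynomial tensor $sl(\infty)$-modules. We give a short
proof of their theorem in which Schur--Weyl duality replaces the structure
theory of tensor modules. The annihilation functors amount to adjoining one
even or odd vector to the natural module, and the relations are then read off
from the isomorphism $S(A\oplus B)\simeq S(A)\otimes S(B)$. The same formula
leads to the cohomology of the complexes, and confirms a conjecture of these
authors.
\end{abstract}

\maketitle

\section{Introduction}

Computations with vertex operators rest on two identities of elementary
calculus,
\[
e^{u\frac{d}{dx}}f(x)=f(x+u),\qquad e^{x+y}=e^xe^y .
\]
The first says that the annihilation half of a vertex operator is a
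translation. The second says that a translation changes the creation half by a
scalar factor. Both have counterparts in linear algebra: a Schur functor $M$
can be evaluated on a direct sum $V\oplus U$, and symmetric algebras satisfy
\begin{equation}\label{exp}
S(A\oplus B)\simeq S(A)\otimes S(B).
\end{equation}
We show that these counterparts account for the categorification of the
boson-fermion correspondence found by Frenkel, Penkov and Serganova \cite{FPS}.

In \cite{FPS} the bosonic Fock space is the Grothendieck group of the category
$\TT^+$ of polynomial tensor modules over $sl(\infty)$, and the fermions are
represented by complexes $\cX_a$, $\cX_a^*$ of endofunctors on $\TT^+$. The
main result, which we recall in section 2 as Theorem \ref{main}, is that the
Clifford relations arise from exact sequences of functors. The original proof
takes place in the non-semisimple category $\TT$ of all tensor modules. It
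depends on the socle filtrations of mixed tensor powers and their
Littlewood--Richardson multiplicities \cite{PS}, and on the description of the
injective objects of $\TT$ \cite{DPS}.

We use none of these results, and no result of \cite{FPS}. In sections 3 and 4
we deduce from Schur--Weyl duality that the relevant annihilation functors are
the homogeneous components of the ``translation''
$M\mapsto M(V\oplus\CC\ell)$. Here $V$ is the natural module and $\ell$ is an
even or odd vector. Consequently (section 5) both families of complexes come
from one functor
\[
\cF_UM=S(V\otimes\bar U)\otimes M(V\oplus U),
\]
where $U$ is a superspace and $\bar U$ is its dual with the parity reversed.
By (\ref{exp}),
\[
\cF_U\cF_{U'}\simeq S(U\otimes\bar U')\otimes\cF_{U\oplus U'} .
\]
In section 6 the three Clifford relations are obtained by taking for $U,U'$
two odd lines, two even lines, or one of each. The Weyl relations in section 7
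complete the proof.

Section 8 is a complement which goes beyond \cite{FPS}. There we prove that
$\cX_a$ and $\cX^*_a$ send a simple module to a complex whose total cohomology
is simple or zero, as conjectured in section 6 of \cite{FPS}, and that the
Clifford relations hold in the cohomology of the composed complexes.

Several of the ingredients have appeared before. On Grothendieck groups our
argument becomes the usual computation with Bernstein's operators, see
\cite[I.5, Example 29]{M}. Hong and Yacobi \cite{HY} express the adjoint of
tensoring by a polynomial functor through $M(V\oplus\cdot)$, and use it to
categorify the Heisenberg action; see also \cite{GG}. This is the closest
precedent for our method. The split form of Theorem \ref{main}(a) is known in
Khovanov's Heisenberg category \cite{K}, \cite{CS}. The normally ordered
functors $\cZ_{a,b}$, and the use of Koszul complexes for the mixed relation,
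come from \cite{FPS}. Cautis and Sussan \cite{CS} conjectured Clifford
relations up to homotopy for complexes over Khovanov's category, and
Gonz\'alez \cite{G} proved them by diagrammatic calculus, together with the
fact that these complexes create Specht modules. Her setting is more general,
and the differential of her starred complexes runs in the opposite direction;
we do not reprove her theorem. The passage from fermions to bosons is
categorified in \cite{T}. Finally, section 8 adapts Demazure's proof of Bott's
theorem \cite{D}, and the answer for $\cX_a^*$ is a stable case of Kostant's
theorem \cite{Ko}. Neither theorem is used.

\section{Recollection of the correspondence and of its categorification}

We work over $\CC$. Let $\mathbf H^+$ be the ring of symmetric functions, with
its usual elements $h_n,e_n,p_n,s_\lambda$ \cite{M}. A symmetric function $f$
acts on $\mathbf H^+$ by multiplication, and $f^*$ is the adjoint operator for
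the bilinear form in which the $s_\lambda$ are orthonormal. Put
\[
H(z)=\sum_{n\ge0} h_nz^n=\exp\sum_{n\ge1}\frac{p_nz^n}{n},\qquad
H^*(z)=\sum_{n\ge0} h^*_nz^{-n}=\exp\sum_{n\ge1}\frac{p^*_nz^{-n}}{n}.
\]
The coefficients of the two vertex operators are
\[
X_a=\sum_q(-1)^qh_{a+q}e_q^*,\qquad X^*_a=\sum_q(-1)^{a+q}e_{a+q}h_q^*
\qquad(a\in\ZZ).
\]
The expression of fermions through bosons \cite{F} amounts to the identities
\begin{equation}\label{cl}
\begin{gathered}
X_aX_b+X_{b-1}X_{a+1}=0,\qquad X^*_aX^*_b+X^*_{b-1}X^*_{a+1}=0,\\
X_aX^*_b+X^*_{b+1}X_{a-1}=\delta_{a+b,0}.
\end{gathered}
\end{equation}
Indeed, these are the Clifford relations for the operators
$\psi_i(ft^m)=(X_{i-m}f)t^{m+1}$ and $\psi^*_i(ft^m)=(X^*_{m-1-i}f)t^{m-1}$
on $\mathbf H^+[t,t^{-1}]$. We shall derive (\ref{cl}) and not assume it.

Let $V$ and $V_*$ be the natural and conatural $sl(\infty)$-modules, with dual
bases $v_i$ and $y_i$, $i\ge1$. The objects of $\TT$ are the submodules of
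finite direct sums of modules $V_*^{\otimes q}\otimes V^{\otimes k}$. The
objects of $\TT^+$ are the finite direct sums of the simple modules
$V_\lambda\subset V^{\otimes|\lambda|}$, and $[V_\lambda]\mapsto s_\lambda$
identifies the complexified Grothendieck ring of $\TT^+$ with $\mathbf H^+$.
For $A\in\TT$, let $A^+$ be the quotient of $A$ by the common kernel of all
homomorphisms from $A$ to the tensor algebra $T(V)$. This is a linear functor
of $A$. For $N\in\TT^+$, let $N_*$ be obtained from $N$ by replacing $V$ with
$V_*$, and define endofunctors on $\TT^+$ by
\[
\cT_NM=N\otimes M,\qquad \cD_NM=(N_*\otimes M)^+ .
\]
With $S^n=S^n(V)$ and $\Lambda^n=\Lambda^n(V)$, both zero for $n<0$, set
\begin{gather*}
\cH_n=\cT_{S^n},\quad \cE_n=\cT_{\Lambda^n},\quad
\cH^*_n=\cD_{S^n},\quad \cE^*_n=\cD_{\Lambda^n},\\
\cX_a(q)=\cH_{a+q}\cE^*_q,\quad \cX^*_a(q)=\cE_{a+q}\cH^*_q,\quad
\cZ_{a,b}(n,q)=\cH_{a+n}\cE_{b+q}\cE^*_n\cH^*_q .
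\end{gather*}
We give $\cX_a(q)$ the parity of $q$, and $\cX_a^*(q)$ the parity of $a+q$.
The Euler characteristic $\chi$ of a $\ZZ/2$-graded functor is the operator on
$\mathbf H^+$ induced by its even part minus the one induced by its odd part.
It takes compositions to products.

The following theorem collects the conclusions of sections 4--8 of \cite{FPS}.

\begin{theo}\label{main}
{\rm(a)} $\cD_N$ is left adjoint to $\cT_N$. There are exact sequences
\begin{gather*}
0\to\cH_n\cH^*_m\to\cH^*_m\cH_n\to\cH^*_{m-1}\cH_{n-1}\to0,\\
0\to\cH_n\cE^*_m\to\cE^*_m\cH_n\to\cH_{n-1}\cE^*_{m-1}\to0,
\end{gather*}
and two more with the letters $\cH$ and $\cE$ interchanged.

{\rm(b)} The functors $\cX_a(q)$ and $\cX^*_a(q)$ are the terms of complexes
$\cX_a$ and $\cX^*_a$, with differentials lowering $q$ by one, and
$\chi(\cX_a)=X_a$, $\chi(\cX^*_a)=X^*_a$.

{\rm(c)} There are exact sequences
\begin{equation}\label{long}
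\cdots\to\cX_a(n)\cX_b(q)\to\cX_{b-1}(q)\cX_{a+1}(n-1)
\to\cX_a(n-1)\cX_b(q-1)\to\cdots,
\end{equation}
the same with $\cX^*$ in place of $\cX$, and
\begin{equation}\label{short}
\begin{gathered}
0\to\cZ_{a,b}(n,q)\to\cX_a(n)\cX^*_b(q)\to\cX_{a+1}(n-1)\cX^*_{b-1}(q)\to0,\\
0\to\cZ_{a,b}(n,q)\to\cX^*_b(q)\cX_a(n)\to\cX^*_{b+1}(q-1)\cX_{a-1}(n)\to0.
\end{gathered}
\end{equation}
The $\ZZ/2$-graded functor $\cX_a\cX^*_b\oplus\cX^*_{b+1}\cX_{a-1}$ admits an
odd differential whose cohomology is $\Id$ if $a+b=0$, and zero otherwise.
Applying $\chi$ yields {\rm(\ref{cl})}.

{\rm(d)} Let $\cP_k=\bigoplus_{i=0}^{k-1}\cT_{V_{(k-i,1^i)}}$ and
$\cP^*_k=\bigoplus_{i=0}^{k-1}\cD_{V_{(k-i,1^i)}}$, graded by $i$. Their Euler
characteristics are $p_k$ and $p_k^*$, and satisfy
$[p_m,p_k]=[p^*_m,p^*_k]=0$, $[p^*_m,p_k]=k\delta_{m,k}$.
\end{theo}

\section{The projection functor}

We use Schur--Weyl duality in the following form, see \cite[Lecture 6]{FH}.
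For a finite-dimensional space $W$, the space
$\Hom_{gl(W)}(W^{\otimes k},W^{\otimes l})$ vanishes if $k\ne l$. If $k=l$, it
is spanned by the symmetric group $\mathbb S_k$, which is a basis when
$\dim W\ge k$. In the limit, $\TT^+$ is equivalent to the direct sum of the
categories of finite-dimensional $\mathbb S_k$-modules, via
\begin{equation}\label{sw}
M=\bigoplus_kV^{\otimes k}\otimes_{\mathbb S_k}M_k .
\end{equation}
In particular, a morphism of linear functors on $\TT^+$ is invertible as soon
as it is invertible on the modules $V^{\otimes k}$.

For an injection $f:\{1,\dots,q\}\to\{1,\dots,k\}$, let $c_f$ contract the
$r$-th factor $V_*$ with the $f(r)$-th factor $V$ for all $r$. Together these
maps form
\[
c=(c_f):V_*^{\otimes q}\otimes V^{\otimes k}\to
\bigoplus_fV^{\otimes(k-q)} .
\]

\begin{lemma}\label{plus}
The map $c$ is surjective. For every submodule
$A\subset V_*^{\otimes q}\otimes V^{\otimes k}$ it induces an isomorphism
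$A^+\simeq c(A)$.
\end{lemma}

\begin{proof}
Given $f$ and a monomial $u\in V^{\otimes(k-q)}$, choose distinct indices
$j_1,\dots,j_q$ not occurring in $u$. Let $u'\in V^{\otimes k}$ have $v_{j_r}$
in position $f(r)$, and $u$ in the remaining positions. Then
$y_{j_1}\otimes\dots\otimes y_{j_q}\otimes u'$ is sent to $u$ by $c_f$, and to
zero by the other contractions. Hence $c$ is surjective.

It remains to see that any homomorphism $\varphi:A\to T(V)$ kills any
$w\in A\cap\Ker c$. On a finite set of tensors the matrix unit $E_{ii}$ acts
as $E_{ii}-E_{jj}$ for large $j$. Thus $A$ is a $gl(\infty)$-module and
$\varphi$ commutes with $gl(\infty)$. Choose
$W=\operatorname{span}(v_1,\dots,v_n)$ so that $w$ lies in
$B=(W^*)^{\otimes q}\otimes W^{\otimes k}$. As $\varphi$ preserves weights, it
maps $A\cap B$ to $T(W)$. By complete reducibility this restriction extends to
a $gl(W)$-homomorphism $B\to T(W)$, that is, to an element of
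$\Hom_{gl(W)}(W^{\otimes k},W^{\otimes q}\otimes T(W))$. By Schur--Weyl
duality the extension is a linear combination of the $c_f$ followed by
permutations. Therefore $\varphi(w)=0$.
\end{proof}

\begin{corollary}\label{adj}
$\cD_N$ is left adjoint to $\cT_N$. Hence $\cD_N$ acts on $\mathbf H^+$ as
$[N]^*$.
\end{corollary}

\begin{proof}
Contraction of $N_*$ with $N$ gives a natural injection
\[
\Hom(M,N\otimes M')\to\Hom(N_*\otimes M,M')=\Hom(\cD_NM,M').
\]
For $N=V^{\otimes q}$, $M=V^{\otimes k}$, $M'=V^{\otimes l}$, both sides have
dimension $k!\,\delta_{k,q+l}$ by Lemma \ref{plus}. The general case follows
by taking direct sums and summands.
\end{proof}

The next corollary is Proposition 1 of \cite{FPS}, where $K$ appears as the
socle of $N\otimes L_*$. We need it only to compare our differentials with
theirs.

\begin{corollary}\label{traceless}
Let $N\subset V^{\otimes n}$ and $L\subset V^{\otimes q}$ be submodules, and
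let $K\subset N\otimes L_*$ consist of the tensors killed by every contraction
of one $V$ with one $V_*$. Then the natural map
$(K\otimes M)^+\to N\otimes\cD_LM$ is an isomorphism for all $M\in\TT^+$.
\end{corollary}

\begin{proof}
We may assume that $N,L,M$ are tensor powers. On $K\otimes M$ the contractions
involving $N$ vanish, and the others make up the map in question. So it is
injective by Lemma \ref{plus}. It is surjective by the first paragraph of the
proof of that lemma, where we take $j_1,\dots,j_q$ not occurring in the given
monomial of $N$ either.
\end{proof}

\section{Halves of vertex operators}

From now on vector spaces and objects of $\TT^+$ may be $\ZZ/2$-graded, $V$ is
even, and the sign rule applies to permutations, commutators and symmetric
algebras. Replacing $V$ in (\ref{sw}) by a superspace $W$ defines the Schur
functor $M(W)$, on which $gl(W)$ acts. We have
\[
(M\otimes N)(W)=M(W)\otimes N(W),\qquad
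M(W\oplus U)=\bigoplus_{j,q}(W^{\otimes j}\otimes U^{\otimes q})
\otimes_{\mathbb S_j\times\mathbb S_q}M_{j+q}.
\]
The second formula shows that, for finite-dimensional $U$, the module
$M(V\oplus U)$ lies in $\TT^+$ and has the Schur functor
$W\mapsto M(W\oplus U)$. So any module built by these two operations is
evaluated on $W$ by writing $W$ in place of $V$.

Given a homogeneous basis of $U$, we write $E_{st}$ for the action on
$M(V\oplus U)$ of the matrix unit that takes the basis vector $t$ to the basis
vector $s$. The subscript $i$ stands for $v_i$.

Let $U=\CC\ell$, and let $M(V\oplus\CC\ell)_q$ be the part of degree $q$ in
$\ell$. The operators $E_{\ell j}$ commute if $\ell$ is even, and anticommute
if $\ell$ is odd. Therefore
\[
\kappa(y_{j_1}\cdots y_{j_q}\otimes m)=E_{\ell j_1}\cdots E_{\ell j_q}m
\]
defines a homomorphism, natural in $M$, from $S^q_*\otimes M$ (respectively,
$\Lambda^q_*\otimes M$) to $M(V\oplus\CC\ell)_q$.

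\begin{prop}\label{line}
The map $\kappa$ induces isomorphisms
\[
\cH^*_qM\simeq M(V\oplus\CC\ell)_q\quad(\ell\text{ even}),\qquad
\cE^*_qM\simeq M(V\oplus\CC\ell)_q\quad(\ell\text{ odd}).
\]
\end{prop}

\begin{proof}
Take $M=V^{\otimes k}$. The target of $\kappa$ is a sum of copies of
$V^{\otimes(k-q)}$, one for each set $I$ of $q$ positions occupied by $\ell$.
On symmetric (respectively, skew-symmetric) tensors the contractions $c_f$ for
which $f$ has image $I$ agree up to sign, and the $I$-component of $\kappa$ is
a nonzero multiple of any of them. So $\kappa$ has the same kernel as $c$, and
the induced map is injective by Lemma \ref{plus}. To obtain a given monomial
of the target up to sign, replace its letters $\ell$ by
$v_{j_1},\dots,v_{j_q}$ with new distinct indices, and apply
$E_{\ell j_1}\cdots E_{\ell j_q}$.
\end{proof}

Now take the part of degree $m$ in $\ell$ of
\[
(S^n\otimes M)(V\oplus\CC\ell)
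=\bigoplus_i\ell^iS^{n-i}\otimes M(V\oplus\CC\ell).
\]
Since $\ell^2=0$ when $\ell$ is odd, Proposition \ref{line} gives
\begin{equation}\label{half}
\cH^*_m\cH_n\simeq\bigoplus_{i\ge0}\cH_{n-i}\cH^*_{m-i},\qquad
\cE^*_m\cH_n\simeq\cH_n\cE^*_m\oplus\cH_{n-1}\cE^*_{m-1}.
\end{equation}
In the exterior algebra it is the even $\ell$ that has square zero, so
(\ref{half}) also holds with $\cH$ and $\cE$ interchanged. Splitting off the
first summand gives the four exact sequences. With Corollary \ref{adj}, this
proves Theorem \ref{main}(a).

\section{The complexes $\cX_a$ and $\cX_a^*$}

Let $U$ be a superspace with a finite homogeneous basis, and let $\bar U$ be
$U^*$ with the parity reversed. To each basis vector $\ell$ of $U$ corresponds
a dual basis vector $\bar\ell\in\bar U$ of the opposite parity. Set
\[
\cF_UM=S(V\otimes\bar U)\otimes M(V\oplus U).
\]
The \emph{degree} of a monomial with respect to $\ell$ is its number of
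letters $\ell$. Its \emph{weight} is its number of letters $\bar\ell$ minus
its number of letters $\ell$. For given $M$ the degrees are bounded, so the
part of $\cF_UM$ of any given total weight lies in $\TT^+$. We apply functors
to $\cF_UM$ one weight at a time.

Let $U=\CC\ell$ and $x_i=v_i\otimes\bar\ell$. By Proposition \ref{line}, the
component of $\cF_U$ of weight $a$ and degree $q$ is $\cX_a(q)$ if $\ell$ is
odd, and $\cX^*_a(q)$ if $\ell$ is even. The parities are those fixed in
section 2. The operator
\[
\theta=\sum_iE_{i\ell}\,\frac{\partial}{\partial x_i}
\]
is natural in $M$, commutes with $sl(\infty)$, preserves the weight and lowers
the degree by one. Its summands are odd and all their factors supercommute, so
$\theta^2=0$. This defines the complexes $\cX_a$ and $\cX_a^*$. Corollary
\ref{adj} gives their Euler characteristics, and Theorem \ref{main}(b) is
proved.

Let us check that these are the complexes of \cite{FPS}. There the $q$-th term
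is presented as $(K\otimes M)^+$, where $K$ is the kernel of $d$ on
$S^{a+q}\otimes\Lambda^q_*$ (respectively, $\Lambda^{a+q}\otimes S^q_*$), and
the differential is induced, up to sign conventions, by $\vartheta$:
\[
d=\sum_i\frac{\partial}{\partial x_i}\frac{\partial}{\partial y_i},\qquad
\vartheta=\sum_{i,j}\frac{\partial}{\partial x_i}
\frac{\partial}{\partial y_j}\otimes E_{ij}.
\]
Let $\varepsilon=1$ for even $\ell$ and $\varepsilon=-1$ for odd $\ell$. In
$E_{i\ell}E_{\ell j_1}\cdots E_{\ell j_q}m$, move $E_{i\ell}$ and the
resulting commutators to the right by means of
\[
[E_{i\ell},E_{\ell j}]=E_{ij}-\varepsilon\delta_{ij}E_{\ell\ell},\qquad
[E_{ij},E_{\ell k}]=-\delta_{ik}E_{\ell j},\qquad E_{i\ell}m=0 .
\]
The terms without a Kronecker symbol produce $\vartheta$, and the others
produce $d$:
\[
\theta\circ(1\otimes\kappa)
=(1\otimes\kappa)\circ\bigl(\vartheta-\varepsilon(q-1)d\bigr).
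\]
Since $d$ vanishes on $K$, the isomorphism of Corollary \ref{traceless}
carries $\vartheta$ to $\theta$.

\section{Categorifying the Clifford relations}

\begin{prop}\label{wick}
There is an isomorphism of functors, preserving weights, degrees and parity,
\[
\cF_U\cF_{U'}\simeq S(U\otimes\bar U')\otimes\cF_{U\oplus U'} .
\]
\end{prop}

\begin{proof}
Apply (\ref{exp}) to
\[
\cF_U\cF_{U'}M=S(V\otimes\bar U)\otimes
S\bigl((V\oplus U)\otimes\bar U'\bigr)\otimes M(V\oplus U\oplus U').\qedhere
\]
\end{proof}

Take two lines $\CC\alpha$ and $\CC\beta$. Let $\cY_{a,b}$ be the component of
$\cF_{\CC\alpha\oplus\CC\beta}$ of weights $(a,b)$, and $\cY_{a,b}(n,q)$ its
part of degrees $(n,q)$. The extra factor in Proposition \ref{wick} is
generated by $\tau=\alpha\otimes\bar\beta$, which has weights $(-1,1)$ and
degrees $(1,0)$.

Suppose that $\alpha$ and $\beta$ are both odd. Then $\tau$ is odd, so
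$\tau^2=0$. Interchanging $\alpha$ and $\beta$ gives
$\cY_{a,b}(n,q)\simeq\cY_{b,a}(q,n)$. Hence
\begin{align*}
\cX_a(n)\cX_b(q)&\simeq\cY_{a,b}(n,q)\oplus\tau\,\cY_{a+1,b-1}(n-1,q),\\
\cX_{b-1}(q)\cX_{a+1}(n-1)&\simeq
\cY_{a+1,b-1}(n-1,q)\oplus\tau\,\cY_{a,b}(n-1,q-1).
\end{align*}
Thus the second summand of each term of (\ref{long}) is the first summand of
the next term, with the opposite parity. Projection followed by inclusion
makes (\ref{long}) exact, and
\[
X_aX_b=\chi(\cY_{a,b})-\chi(\cY_{a+1,b-1})=-X_{b-1}X_{a+1}.
\]
If $\alpha$ and $\beta$ are both even, then $\tau$ is again odd, and the same
lines apply to $\cX^*$.

Suppose finally that $\alpha$ is odd and $\beta$ is even. Then
$\cY_{a,b}(n,q)=\cZ_{a,b}(n,q)$ by Proposition \ref{line}. Both
$\alpha\otimes\bar\beta$ and $\beta\otimes\bar\alpha$ are even, so
\[
\cX_a(n)\cX^*_b(q)\simeq\bigoplus_{i\ge0}\cZ_{a+i,b-i}(n-i,q),\quad
\cX^*_b(q)\cX_a(n)\simeq\bigoplus_{i\ge0}\cZ_{a-i,b+i}(n,q-i).
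\]
Splitting off the summand $i=0$ gives (\ref{short}). Summing over $n$ and $q$
gives an even isomorphism
\begin{equation}\label{mixed}
\cX_a\cX^*_b\oplus\cX^*_{b+1}\cX_{a-1}\simeq\bigoplus_{i\in\ZZ}\cY_{a+i,b-i}.
\end{equation}
The right-hand side is the part of total weight $a+b$ of $\cF_U$, where
$U=\CC\alpha\oplus\CC\beta$. The odd differentials $\alpha\mapsto\beta$ and
$\bar\beta\mapsto\bar\alpha$ make $U$ and $\bar U$ acyclic, and induce a
differential on $\cF_UM$ which preserves the total weight. Schur functors
commute with cohomology, by the K\"unneth formula and the exactness of
$\otimes_{\mathbb S_k}$. So the cohomology of $\cF_UM$ is
\[
S(0)\otimes M(V)=M,
\]
and it lies in total weight zero. Applying $\chi$ to (\ref{mixed}) gives the
last identity in (\ref{cl}). This proves Theorem \ref{main}(c).

\section{The Weyl algebra}

The hook formula $p_k=\sum_{i=0}^{k-1}(-1)^is_{(k-i,1^i)}$
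\cite[I.3, Example 11]{M} and Corollary \ref{adj} give $\chi(\cP_k)=p_k$ and
$\chi(\cP^*_k)=p^*_k$. The functors $\cT_N$ commute with each other, hence so
do their adjoints. It remains to compute $[p^*_m,p_k]$, which we do, like
\cite{FPS}, in the Grothendieck group.

Let $\sigma$ be conjugation by $H^*(w)$ on
$\operatorname{End}(\mathbf H^+)[[z,w^{-1}]]$. The first isomorphism in
(\ref{half}) gives $\sigma(H(z))=(1-z/w)^{-1}H(z)$. Taking logarithms we get
$(\sigma-1)p_k=w^{-k}$, and so $(\sigma-1)^2p_k=0$. Therefore
\[
\sum_{m\ge1}\frac{w^{-m}}{m}[p^*_m,p_k]=(\log\sigma)\,p_k=w^{-k}.
\]
This completes the proof of Theorem \ref{main}.

\section{Cohomology of the complexes}

In this section a composition of complexes means the total complex, and $[1]$
raises the degree by one.

\begin{theo}\label{coh}
{\rm(a)} The complex $\cX_a\cX_{a+1}$ is contractible. For $a\ge b$, the
complexes $\cX_{b-1}\cX_{a+1}$ and $\cX_a\cX_b[1]$ are homotopy equivalent.
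The same holds for $\cX^*$.

{\rm(b)} There is at most one $q\ge0$ for which
\[
\mu=(\lambda_1-1,\dots,\lambda_q-1,\ a+q,\ \lambda_{q+1},\lambda_{q+2},\dots)
\]
is a partition. If there is one, the cohomology of $\cX_aV_\lambda$ is
$V_\mu$, in degree $q$. Otherwise it is zero. The same holds for $\cX^*_a$ if
simple modules are labeled by transposed partitions.

{\rm(c)} If $a+b\ne0$, the cohomology functors of $\cX_a\cX^*_b$ and
$\cX^*_{b+1}\cX_{a-1}$ are isomorphic, with opposite parities. If $a+b=0$,
they are even and their direct sum is isomorphic to $\Id$.
\end{theo}

\begin{proof}
(a) Let $U=\CC\alpha\oplus\CC\beta$ be purely odd ($\varepsilon=-1$) for
$\cX$, and purely even ($\varepsilon=1$) for $\cX^*$. Put
$x_{i\alpha}=v_i\otimes\bar\alpha$ and $x_{i\beta}=v_i\otimes\bar\beta$, and
let $\partial_{i\alpha},\partial_{i\beta},\partial_\tau$ be the partial
derivatives. Under Proposition \ref{wick}, the outer and the inner
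differential of $\cF_{\CC\alpha}\cF_{\CC\beta}M$ become
\[
\sum_i(E_{i\alpha}+x_{i\beta}\partial_\tau)\partial_{i\alpha}
\qquad\text{and}\qquad
\sum_iE_{i\beta}\partial_{i\beta}+\varepsilon E_{\alpha\beta}\partial_\tau .
\]
The first formula is the definition of $\theta$. For the second we must
evaluate $\sum_iE_{i\beta}\partial_{i\beta}$ on $V\oplus\CC\alpha$. As
$\kappa$ is surjective, the result is the only extension that supercommutes
with the matrix units $v_j\mapsto\alpha$. These act by
$E_{\alpha j}+\tau\partial_{j\beta}$, whose bracket with the displayed
operator is
$E_{\alpha\beta}\partial_{j\beta}-E_{\alpha\beta}\partial_{j\beta}=0$. So the
total differential is $\theta_U+\varepsilon\,\mathsf e\,\partial_\tau$, where
\[
\theta_U=\sum_i(E_{i\alpha}\partial_{i\alpha}+E_{i\beta}\partial_{i\beta}),
\qquad
\mathsf e=E_{\alpha\beta}-\sum_ix_{i\beta}\partial_{i\alpha}.
\]
In other words, $\cX_a\cX_b$ (or $\cX^*_a\cX^*_b$) is the cone of
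$\mathsf e:(\cY_{a+1,b-1},\theta_U)\to(\cY_{a,b},\theta_U)$.

Now $\mathsf e$ is the raising operator for the natural action of
$sl(U)=sl(2)$ on $\cF_U$. This action is locally finite and commutes with
$\theta_U$. So the part of $\cF_U$ of total weight $a+b$ is a direct sum
$\bigoplus_{n\ge0}L_n\otimes\cB_n$, where $L_n$ is the simple $sl(2)$-module
of dimension $n+1$ and $\cB_n$ is a complex of functors. In this sum
$\cY_{a,b}$ is the space of $sl(2)$-weight $b-a$. In $L_n$ the map $\mathsf e$
from weight $j-2$ to weight $j$ is bijective, except for a one-dimensional
cokernel if $j=-n$ and a one-dimensional kernel if $j=n+2$. Hence the cone is
homotopy equivalent to
\[
\cB_{a-b}\ \text{ if }a\ge b,\qquad 0\ \text{ if }b=a+1,\qquad
\cB_{b-a-2}[1]\ \text{ if }b\ge a+2 .
\]
This proves (a).

(b) Put $C(a_1,\dots,a_r)=\cX_{a_1}\cdots\cX_{a_r}\CC$. By Proposition
\ref{wick}, this is a weight component of the tensor product of
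$S(V)^{\otimes r}$ with an exterior algebra on generators $\tau_{ij}$, $i<j$,
of degree one. So it lies in degrees $0,\dots,\binom r2$, and its Euler
characteristic is the coefficient of $z_1^{a_1}\cdots z_r^{a_r}$ in
$\prod_{i<j}(1-z_j/z_i)\prod_iH(z_i)$. By Vandermonde's formula this
coefficient is $\det(h_{a_i-i+j})$.

Let $a_1\ge\dots\ge a_r$. The exchange in (a) transposes two adjacent terms of
the sequence $(a_i-i)$. Reversing this strictly decreasing sequence shows that
$C(a_1,\dots,a_r)[\binom r2]$ is homotopy equivalent to another complex
$C(a_1',\dots,a_r')$, which lies in degrees at most $\binom r2$. Thus
$C(a_1,\dots,a_r)$ has cohomology in degree zero only. If $a_r<0$, the last
row of the determinant vanishes and the cohomology is zero. If $a_r\ge0$, the
cohomology is $V_{(a_1,\dots,a_r)}$, by the Jacobi--Trudi formula
$s_\lambda=\det(h_{\lambda_i-i+j})$ \cite[I.(3.4)]{M}.

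As $\TT^+$ is semisimple, $V_\lambda$ is homotopy equivalent to
$C(\lambda_1,\dots,\lambda_r)$, and so $\cX_aV_\lambda$ is homotopy equivalent
to $C(a,\lambda_1,\dots,\lambda_r)$. Use (a) to move the first entry to the
right as long as it is smaller than its right neighbor. Either we meet a
contractible complex, or after $q$ steps we reach $C(\mu)[q]$ with $\mu$
weakly decreasing. If $\mu$ is a partition for some $q$, then
$\lambda_j\ge a+j+1$ for all $j\le q$, so the process stops exactly at this
$q$. This proves (b) for $\cX$. For $\cX^*$, replace $S(V)$ by $\Lambda(V)$
and $h$ by $e$, take Euler characteristics with respect to the degree, and use
$s_{\lambda'}=\det(e_{\lambda_i-i+j})$ \cite[I.(3.5)]{M}, where $\lambda'$ is
the transposed partition.

(c) By (b), the total cohomology of each of $\cX_a\cX^*_bV_\lambda$ and
$\cX^*_{b+1}\cX_{a-1}V_\lambda$ is zero or simple. It is therefore determined,
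with its parity, by its Euler characteristic, which is $0$ or $\pm s_\mu$ for
some $\mu$. By Theorem \ref{main}(c) the two Euler characteristics add up to
$\delta_{a+b,0}s_\lambda$. So they are opposite if $a+b\neq0$, and they are
$0$ and $s_\lambda$ in some order if $a+b=0$. The claim follows, since a
linear functor on $\TT^+$ is determined up to isomorphism by its values on
simple modules.
\end{proof}

\end{document}
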